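# Central invertible objects in Hecke categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary Coxeter group of finite rank, we classify the invertible complexes of Soergel bimodules that commute with all Soergel bimodules. They are exactly the shifted Rouquier complexes of central braids built from half twists. In particular, the Picard group of the Drinfeld center of the Hecke category is freely generated by the two shifts and the full twists of the finite irreducible factors. This is the analog, in every type, of Fogarty's description of line bundles on the Hilbert scheme of points in the plane.

The corresponding statement about central units of the Hecke algebra is false. We show instead that every invertible complex has linking numbers, and that positivity of the grading forces a central one to be determined by them up to shifts. By lifting to graded sheaves, we obtain the same classification for ordinary $\ell$-adic sheaves on $\mathbf B\backslash\mathbf G/\mathbf B$.

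**Contents.** 1. Introduction · 2. Invertible complexes: formal properties · 3. Central complexes: cells and rigidity · 4. The classification · 5. Sheaves on flag varieties · Appendix A. Generalities on minimal complexes

## 1. Introduction

### 1.1. Motivation

Let $(W,S)$ be a Coxeter system, $\mathrm{Br}$ its Artin group, and $\mathcal H=K^b(\mathrm{SBim})$ the homotopy category of Soergel bimodules. Rouquier [R] attached to each braid $\beta$ an invertible complex $F_\beta$. Together with the grading shift and the cohomological shift, this gives a homomorphism
$$\mathrm{Br}\times\mathbb Z^2\to\mathrm{Pic}(\mathcal H)$$
to the group of isomorphism classes of invertible objects. Its kernel has been studied extensively. Rouquier conjectured that $\beta\mapsto F_\beta$ is injective, which for finite $W$ follows from the works of Khovanov–Seidel, Brav–Thomas, and Jensen [KS, BT, J]. Much less is known about whether there are other invertible complexes.

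This question is of particular interest for central objects. The center of the Hecke category is the category of unipotent character sheaves, by Ben-Zvi–Nadler and Bezrukavnikov–Finkelberg–Ostrik [BZN, BFO]. In type $A$, Gorsky–Neguț–Rasmussen [GNR] proposed a relation with coherent sheaves on $\mathrm{Hilb}^n(\mathbb C^2)$, under which the full twist corresponds to $\mathcal O(1)$. By Fogarty [F], $\mathcal O(1)$ generates the Picard group of the Hilbert scheme. One thus expects that the full twist and the shifts account for all invertible objects of the center.

The current paper proves this for *every* Coxeter system of finite rank. We do not settle the surjectivity of the homomorphism above: invertible complexes satisfying no commutation hypothesis remain unclassified.

**Remark 1.1.1.** The closest earlier results concern the twists themselves. The centrality of the full twist was studied by Beilinson–Bezrukavnikov–Mirković and Elias–Hogancamp [BBM, EH2]. Mathas [M] showed that the half twist acts on each cell of the Hecke algebra by a scalar times a permutation, and categorical versions appear in [BFO, EH1]. Antor–Elias [AE] classified autoequivalences of the additive Hecke category that permute the generators. To our knowledge, the converse proved here, that there are no central invertible complexes besides the twists, is new already for symmetric groups.

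### 1.2. A sketch of the argument

An abstract invertible complex $X$ comes with no braid word, so we first recover some braid-like data from it. A support estimate shows that, to first order at $v=1$, the class of $X$ is described by an element of $W$ and one integer for each reflection. We call these integers the *linking numbers* of $X$.

When $X$ is central, we show that it acts on each two-sided cell by a grading shift $(n)$ and a cohomological shift $[m]$. The linking numbers determine $n$, but the Grothendieck group only sees the parity of $m$. To control $m$, we use the fact that non-invertible morphisms between indecomposable Soergel bimodules have positive degree. A nonzero $m$ with $n=0$ would produce a resolution that returns to its starting degree, which is impossible.

The link between shifts along a filtration and periodic resolutions comes from the perverse equivalences of Chuang–Rouquier and the periodic twists of Grant [CR, G].

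### 1.3. Conventions

Throughout, $S$ is finite and $T\subset W$ is the set of reflections. Let $W_1,\dots,W_f$ be the *finite* irreducible factors of $W$, with longest elements $w_1,\dots,w_f$. We write $\mathrm{HT}_i$ for the Rouquier complex of the positive lift of $w_i$, and $\mathrm{FT}_i=\mathrm{HT}_i^2$.

We fix a field $\Bbbk$ of characteristic $0$ and a reflection faithful representation $\mathfrak h$ of $W$ over $\Bbbk$ for which Soergel's conjecture holds. Reflection faithful means that $\mathfrak h$ is faithful and that $T$ is exactly the set of elements whose fixed space is a hyperplane. By Elias–Williamson [EW], such a representation exists over $\mathbb R$ for every $W$. For a Weyl group, one can take the cocharacter space of a maximal torus.

Tensor products are often written by juxtaposition. For invertible $X\in\mathcal H$, we put $\Phi_X(Y)=XYX^{-1}$.

### 1.4. The main results

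**Theorem 1.4.1** (Theorem 4.2.1). *For an invertible object $X\in\mathcal H$, the following are equivalent.*

1. *$\Phi_X$ sends Soergel bimodules to Soergel bimodules, up to isomorphism.*
2. *For each $s\in S$, there are $t\in S$ and $k\ge1$ such that $\Phi_X(F_s^k)\cong F_t^k$.*
3. *$X\cong\mathrm{HT}_1^{k_1}\cdots\mathrm{HT}_f^{k_f}(n)[m]$ for some integers $k_i,n,m$.*

*The integers in (3) are unique.*

No naturality is required of the isomorphisms in (1) and (2). Imposing it removes the odd powers.

**Theorem 1.4.2** (Theorem 4.3.1). *The Picard group of the Drinfeld center is free abelian, with basis $R(1),R[1],\mathrm{FT}_1,\dots,\mathrm{FT}_f$.*

In type $A$, we also show that the group of shifted Rouquier complexes is its own normalizer in $\mathrm{Pic}(\mathcal H)$, see Corollary 4.4.1.

Although the proofs depend on the grading, the classification holds without it. Let $\mathbf G$ be a connected reductive group over $\overline{\mathbb F}_q$ with Borel subgroup $\mathbf B$. We write $\mathrm{IC}_w$ and $\Delta_w$ for the simple and standard sheaves.

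**Theorem 1.4.3** (Theorem 5.3.1). *Let $K\in D^b_c(\mathbf B\backslash\mathbf G/\mathbf B,\overline{\mathbb Q}_\ell)$ be invertible under convolution. If $K*\mathrm{IC}_s*K^{-1}$ is a semisimple complex for every $s\in S$, then $K$ is a shift of a product of convolution powers of $\Delta_{w_1},\dots,\Delta_{w_f}$.*

### 1.5. An outline of the paper

In §2, we define linking numbers and study conjugation by an arbitrary invertible complex. In §3, we show that a central invertible complex is determined by its linking numbers up to shifts. The possible linking numbers are found in §4, where the classification and its corollaries are deduced. In §5, we transfer the result to $\ell$-adic sheaves. Appendix A collects the facts about minimal complexes used along the way.

## 2. Invertible complexes: formal properties

The results of this section hold for all invertible complexes. After fixing notation in §§2.1 and 2.2, we construct linking numbers in §2.3. In §2.4, we compare the effect of conjugation on the bimodules $B_s$ and on the complexes $F_s$.

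### 2.1. A review of Soergel bimodules

Let $R=\mathrm{Sym}(\mathfrak h^*)$ with $\mathfrak h^*$ in degree $2$, and let $M(1)^i=M^{i+1}$. The category $\mathrm{SBim}$ is generated by the graded bimodules $B_s=R\otimes_{R^s}R(1)$ under tensor products, shifts, direct sums, and summands. We use $\mathrm{Hom}$ for morphisms of degree $0$ and $\mathrm{Hom}^\bullet$ for morphisms of all degrees.

The Hecke algebra $\mathbf H$ over $\mathbb Z[v^{\pm1}]$ has standard basis $H_x$, with $H_s^2=1+(v^{-1}-v)H_s$. Its Kazhdan–Lusztig basis is denoted by $b_x$, so that $b_s=H_s+v$. Let $\chi$ be the character given by $\chi(H_s)=v^{-1}$.

We will use the following facts from [S, EW].

**(S1)** The indecomposable Soergel bimodules are the $B_x(j)$, for $x\in W$ and $j\in\mathbb Z$. The split Grothendieck ring is $\mathbf H$, with $[B_x(j)]=v^jb_x$.

**(S2)** We have $\mathrm{Hom}(B_x(i),B_y(j))=0$ if $j<i$, and also if $j=i$ and $x\ne y$. Moreover, $\mathrm{End}(B_x)=\Bbbk$.

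**(S3)** Let $R_x$ be $R$ with the right action $r\cdot g=x(g)r$. If $[B]=\sum_xh_xH_x$, then $\mathrm{Hom}^\bullet(B,R_x)$ is a free $R$-module of graded rank $v^{\ell(x)}h_x$ [S, Thm. 5.15]. Here, a generator of degree $d$ contributes $v^d$.

We call $j$ the *level* of $B_x(j)$. By (S2), the notions of radical morphism and minimal complex from Appendix A apply. For $X\in\mathcal H$, we put $[X]=\sum_i(-1)^i[X^i]\in\mathbf H$.

### 2.2. Rouquier complexes

Let $F_s=[B_s\to R(1)]$, placed in degrees $0$ and $1$, so that $[F_s]=H_s$. These complexes are invertible and satisfy the braid relations [R]. As a complex of bimodules, $F_s$ is quasi-isomorphic to $R_s(-1)$.

We have $B_sB_s\cong B_s(1)\oplus B_s(-1)$ and $B_sF_s\cong B_s(-1)$. By induction on $k\ge1$,
$$F_s^k\cong\big[B_s(1-k)\to B_s(3-k)\to\cdots\to B_s(k-1)\to R(k)\big],\tag{2.2.1}$$
with terms in degrees $0,\dots,k$.

Conjugation by the positive lift of $w_i$ permutes the generators of $\mathrm{Br}$ [BS]. Hence,
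$$\Phi_{\mathrm{HT}_i^{\pm1}}(F_s)\cong F_{w_isw_i}.\tag{2.2.2}$$

### 2.3. Linking numbers

**Proposition 2.3.1.** *Let $X\in\mathcal H$ be invertible. There are unique $w\in W$, $\epsilon=\pm1$, $n\in\mathbb Z$, and integers $(e_t)_{t\in T}$, almost all zero, such that*
$$[X]\equiv\epsilon v^n\Big(1+(1-v^2)\sum_{t\in T}e_tH_t\Big)H_w\pmod{(v-1)^2\mathbf H}.$$
*Moreover, for every $g\in R$, right multiplication by $g$ on $X$ is homotopic to left multiplication by $w(g)$.*

*Proof.* Tensoring with $X$ on either side is an equivalence. Left and right multiplication therefore give two isomorphisms of graded algebras $R\to\mathrm{End}^\bullet_{\mathcal H}(X)$. Thus, there is a graded automorphism $\phi$ of $R$ such that right multiplication by $g$ is homotopic to left multiplication by $\phi(g)$.

Write $[X]=\sum_xh_xH_x$, and let $r_x$ be the rank of $\phi-x$ on $\mathfrak h^*$. By (S3), $\mathrm{Hom}^\bullet(X,R_x)$ is a bounded complex of finitely generated free $R$-modules. The alternating sum of their Hilbert series is
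$$v^{\ell(x)}h_x/(1-v^2)^{\dim\mathfrak h}.$$
The cohomology of this complex is killed by $\phi(g)-x(g)$ for all $g\in R$. It is therefore finitely generated over a polynomial ring in $\dim\mathfrak h-r_x$ variables. Comparing Hilbert series, we see that
$$(1-v^2)^{r_x}\text{ divides }h_x\text{ in }\mathbb Z[v^{\pm1}].\tag{2.3.2}$$

At $v=1$, the class $[X]$ becomes a unit of $\mathbb Z[W]$. So $h_w(1)\ne0$ for some $w$, and (2.3.2) forces $\phi=w$. Now $r_x$ is the codimension of the fixed space of $xw^{-1}$. By reflection faithfulness, $r_x=0$ only for $x=w$, and $r_x=1$ exactly for $x\in Tw$.

It follows that $[X]$ specializes to $h_w(1)w$, so that $\epsilon=h_w(1)$ is $\pm1$. Put $n=\epsilon h_w'(1)$. Write $h_{tw}=(1-v^2)p_t$ and put $e_t=\epsilon p_t(1)$. Since $H_{tw}\equiv H_tH_w$ modulo $v-1$, we obtain the congruence. Uniqueness follows by comparing coefficients. $\square$

**Definition 2.3.3.** We write $w(X)=w$, and call $X$ *pure* if $w(X)=1$. The integers $e_t(X)=e_t$ are the *linking numbers* of $X$.

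The map $X\mapsto w(X)$ is a homomorphism, and linking numbers are additive on pure complexes.

**Example 2.3.4.** Let $x=s_1\cdots s_l$ be reduced and $t_j=s_1\cdots s_j\cdots s_1$. The quadratic relation gives, by induction on $l$,
$$H_xH_{x^{-1}}\equiv1+(1-v^2)\sum_jH_{t_j}\pmod{(v-1)^2\mathbf H}.$$
Thus, $\mathrm{FT}_i$ is pure. Its linking number is $1$ at the reflections of $W_i$ and $0$ at all others.

**Remark 2.3.5.** For $W=S_3$, the Laurent polynomial $\chi(b_{w_0})$ divides $v^{12}-1$. Hence, $1+(v^{12}-1)\chi(b_{w_0})^{-1}b_{w_0}$ is a central unit of $\mathbf H$. Its coefficients at the $3$-cycles vanish only to first order at $v=1$, so it is not the class of an invertible complex. In particular, our classification has no analog for central units of $\mathbf H$.

### 2.4. Conjugation

Let $X$ be invertible. Then $\Phi=\Phi_X$ is an exact monoidal autoequivalence of $\mathcal H$ that commutes with both shifts.

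**Lemma 2.4.1.** *Suppose that $\Phi(B_s)\cong B_y(n)[m]$. Then $n=m=0$ and $y=w(X)\,s\,w(X)^{-1}\in S$.*

*Proof.* The object $Z=\Phi(B_s)$ satisfies $ZZ\cong Z(1)\oplus Z(-1)$, which gives $m=0$. Applying $\chi$ to the equality $v^nb_y=[X]b_s[X]^{-1}$, we get $v^n\chi(b_y)=v+v^{-1}$. But $\chi(b_y)$ is invariant under $v\mapsto v^{-1}$, and its lowest term is $v^{-\ell(y)}$. Thus, $n=0$ and $\ell(y)=1$. Specializing the same equality at $v=1$ identifies $y$. $\square$

**Lemma 2.4.2.** *Let $s,t\in S$ and $k\ge1$. If $\Phi(F_s^k)\cong F_t^k$, then $\Phi(B_s)\cong B_t$.*

*Proof.* By (2.2.1), the space $\mathrm{Hom}(R(k)[-k],F_s^k)$ is one-dimensional. The cone $C_s$ of a nonzero element is the complex (2.2.1) with its last term removed. The hypothesis thus gives $\Phi(C_s)\cong C_t$. If $Z$ is the minimal complex of $\Phi(B_s)$, it follows that $C_t$ is an iterated extension of the objects $Z(1-k+2i)[-i]$ for $0\le i\le k-1$.

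Suppose that some $B_y(j)$ with $y\ne t$ occurs in $Z$, and take $j$ maximal for this $y$. Let $\mu$ be the multiplicity functor of $B_y(j+k-1)$, see §A.1. It kills $Z(1-k+2i)$ for $i<k-1$, but not for $i=k-1$. Hence, $\mu(C_t)\ne0$. This is absurd, since only shifts of $B_t$ occur in $C_t$.

So all summands of all terms of $Z$ are shifts of $B_t$. Let $p$ and $q$ be the lowest and highest degrees of $Z$. By Lemma A.2.1, $\mathrm{Hom}(Z(l),Z[q-p])\ne0$ for some $l$. This space is isomorphic to $\mathrm{Hom}(B_s(l),B_s[q-p])$, so $p=q$. As $\mathrm{End}(Z)=\Bbbk$, we get $Z\cong B_t(n)[m]$, and Lemma 2.4.1 applies. $\square$

## 3. Central complexes: cells and rigidity

We say that an invertible complex $X$ is *central* if $XB_s\cong B_sX$ for all $s\in S$. The necessary cell theory is recalled in §3.1. In §3.2, we prove that a pure central complex acts on each cell by a shift. This is used in §3.3 to show that it is determined by its linking numbers up to shifts.

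### 3.1. A review of cells

Write $x\preceq y$ if a shift of $B_y$ is a summand of $BB_xB'$ for some $B,B'\in\mathrm{SBim}$. The equivalence classes of this preorder are the two-sided cells, and $\{1\}$ is the smallest one.

Lusztig's properties P1–P15 hold for $W$. Indeed, they follow from positivity and boundedness by [L2, Ch. 15], and these are supplied by [EW] and by Chen–Hu [CH]. Boundedness is automatic when $W$ is finite. We need the following facts, where $a$ is the value of the $a$-function on a cell $c$.

**(L1)** If $z\in c$ and $B_z(j)$ is a summand of $B_xB_y$, then $j\le a$. This is the definition of $a$, together with P4.

**(L2)** For $y,z\in c$, there are $u,u'\in W$ such that $B_z(2a)$ is a summand of $B_uB_yB_{u'}$. This expresses the fact that $t_z$ occurs in a product $t_ut_yt_{u'}$ in the asymptotic ring [L2, Prop. 18.4].

**(L3)** In each irreducible factor of $W$, the nontrivial elements with a unique reduced expression form a cell [L1, Prop. 3.8].

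**3.1.1.** Let $\mathcal C_c$ be the quotient of $\mathrm{SBim}$ by the morphisms that factor through sums of objects $B_y(j)$ with $y\not\preceq c$. It is a monoidal category whose indecomposable objects are the $B_y(j)$ with $y\preceq c$, and (S2) remains true in it. Let $\mathcal I_c\subset\mathcal C_c$ consist of the sums of objects $B_y(j)$ with $y\in c$. This subcategory is stable under tensoring on either side.

The image in $K^b(\mathcal C_c)$ of an invertible complex is invertible. The image of a minimal complex is minimal, and is obtained by deleting the summands with $y\not\preceq c$.

### 3.2. The action on a cell

**Proposition 3.2.1.** *Let $X$ be pure and central, and let $c$ be a cell. There are integers $m_c$ and $n_c$ such that*
$$XB_x\cong B_x(n_c)[m_c]\quad\text{in }K^b(\mathcal C_c)\text{ for all }x\in c.$$

*Proof.* We work in $K^b(\mathcal C_c)$. For $x\in c$, let $Y_x$ be the minimal complex of $XB_x$. It is nonzero and its terms lie in $\mathcal I_c$. Given $x,x'\in c$, let $q$ be the highest degree of $Y_x$ and $p$ the lowest degree of $Y_{x'}$. We claim that $p=q$.

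Choose summands $B_y(j)$ of $Y_x^q$ and $B_z(i)$ of $Y_{x'}^p$. Take $u,u'$ as in (L2), and put
$$Z=B_uY_xB_{u'},\qquad P=B_z(j+2a).$$
Then $P$ is a summand of $B_uB_y(j)B_{u'}$, and hence of $Z^q$.

By minimality, the map $Y_x^{q-1}\to B_y(j)$ factors through an object $Q\in\mathcal I_c$ whose summands all have level less than $j$. So $Z^{q-1}\to P$ factors through $B_uQB_{u'}$. By (L1), applied twice, the summands of this object have level less than $j+2a$. The map $Z^{q-1}\to P$ is therefore radical, and Lemma A.2.1 gives
$$\mathrm{Hom}\big(Y_{x'}(j+2a-i),Z[q-p]\big)\ne0.$$

On the other hand, $B_u$ is a summand of a product of bimodules $B_s$, and $X$ commutes with each factor. Thus, $Z$ is a summand of $XB$ for some $B\in\mathcal C_c$. Cancelling $X$, we find that the space above embeds into $\mathrm{Hom}(B_{x'}(j+2a-i),B[q-p])$. This proves the claim.

Consequently, all the complexes $Y_x$ are concentrated in one and the same degree $-m_c$. Since $\mathrm{End}(Y_x)=\Bbbk$, we have $Y_x\cong B_{x^*}(n_x)[m_c]$ for some $x^*\in c$. As $X$ is pure, $[X]$ specializes to $\pm1$ at $v=1$, and so $x^*=x$.

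It remains to compare the integers $n_x$. In the Grothendieck group of $\mathcal I_c$, the $b_x$ form an eigenbasis for $[X]$. Since $[X]$ is central in $\mathbf H$, each product $b_ub_xb_{u'}$ lies in the same eigenspace as $b_x$. Every $b_{x'}$ with $x'\in c$ occurs in such a product, and hence $n_{x'}=n_x$. $\square$

### 3.3. Rigidity

Our goal in this subsection is the following result.

**Theorem 3.3.1.** *A pure central invertible complex whose linking numbers vanish is isomorphic to $R(n)[m]$ for some $n$ and $m$.*

The main step does not involve the monoidal structure, so we state it separately.

**Lemma 3.3.2.** *Let $\mathcal C$ be as in §A.1, let $\mathcal I$ be the additive subcategory generated by a set of indecomposable objects, and let $E\notin\mathcal I$ be indecomposable. Let $X$ be a minimal complex such that:*

- *$X$ is not a direct sum of two nonzero complexes;*
- *$X^0$ is the sum of $E$ and an object of $\mathcal I$, and all other terms lie in $\mathcal I$;*
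- *there is an integer $m$ such that, for all $i$ and all indecomposable $P\in\mathcal I$,*
$$\mathrm{Hom}(P,X[i])\cong\mathrm{Hom}(P,E[i+m]),\qquad\mathrm{Hom}(X[i],P)\cong\mathrm{Hom}(E[i+m],P).$$

*Then $X=E$.*

*Proof.* Let $P\in\mathcal I$ be indecomposable. A split injection $\iota:P\to X^i$ with $d\iota=0$ defines a morphism $P\to X[i]$. It is not null-homotopic, because $d$ is radical. The last hypothesis then forces $i=-m$. Dually, if there is a split surjection $\pi:X^i\to P$ with $\pi d=0$, then $i=-m$.

Suppose that $X\ne E$. By the first hypothesis, $X$ has at least two nonzero terms. By the preceding paragraph, its first and last terms cannot both have a summand in $\mathcal I$. One of them is therefore equal to $E$ and sits in degree $0$, while the other sits in degree $-m$. The two possibilities are exchanged by passing to the opposite category and negating degrees and levels. We may thus assume that $m>0$ and
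$$X=\big[X^{-m}\to\cdots\to X^{-1}\to E\big].$$

We claim that
$$d\iota\ne0\quad\text{for every split injection }\iota:P\to X^i\text{ with }i<0\text{ and }P\text{ indecomposable}.\tag{3.3.3}$$
Otherwise, $i=-m$. Since $X^{-m-1}=0$, the object $P[m]$ would then split off from $X$, contrary to the first hypothesis.

By (3.3.3), all the terms $X^{-m},\dots,X^{-1}$ are nonzero, and every indecomposable summand of $X^{-1}$ maps nontrivially to $E$. Among the indecomposable objects of $\mathcal I$ admitting a nonzero map to $E$, choose one, say $P_0$, of maximal level $j_0$. This is possible because their levels are bounded above by that of $E$. All summands of $X^{-1}$ have level at most $j_0$. Nonzero morphisms never lower the level, so (3.3.3) shows successively that the same bound holds for $X^{-2},\dots,X^{-m}$.

Now, $\mathrm{Hom}(P_0,X[-m])\cong\mathrm{Hom}(P_0,E)\ne0$. So there is a nonzero map $g:P_0\to X^{-m}$ with $dg=0$. Its target has no summand of level greater than $j_0$, and hence one of its components is an isomorphism. Thus, $g$ is a split injection, contradicting (3.3.3). $\square$

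*Proof of Theorem 3.3.1.* After a grading shift, we have $[X]\equiv\pm1$ modulo $(v-1)^2$. By Proposition 3.2.1, $(-1)^{m_c}v^{n_c}\equiv\pm1$ modulo $(v-1)^2$ for every cell $c$. Hence, all $n_c$ vanish. After a cohomological shift, we also have $m_{\{1\}}=0$.

Take $X$ to be minimal. Its image in $K^b(\mathcal C_{\{1\}})$ is a minimal complex isomorphic to $R$. So exactly one summand of the terms of $X$ is a shift of $R$, namely a copy of $R$ in degree $0$.

Suppose that there are other summands $B_y(j)$. Among the finitely many cells containing such a $y$, choose a minimal one $c$. The image of $X$ in $K^b(\mathcal C_c)$ then consists of one copy of $R$ and of objects of $\mathcal I_c$, at least one of which is nonzero. This image is invertible, so its endomorphism ring is $\mathrm{End}(R)=\Bbbk$. Being minimal, it is not a sum of two nonzero complexes.

For indecomposable $P\in\mathcal I_c$, we have $P\cong XP[-m_c]$. Cancelling $X$ gives
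$$\mathrm{Hom}(P,X[i])\cong\mathrm{Hom}(P,R[i+m_c]),\qquad\mathrm{Hom}(X[i],P)\cong\mathrm{Hom}(R[i+m_c],P).$$
By Lemma 3.3.2, the image of $X$ is $R$, which contradicts the choice of $c$. $\square$

## 4. The classification

In view of Theorem 3.3.1, we need to know which linking numbers a central complex can have. This is answered in §4.1, and the main theorem follows in §4.2. The Drinfeld center is treated in §4.3 and the normalizer of the braid group in §4.4.

### 4.1. Linking numbers of central complexes

**Proposition 4.1.1.** *Let $X$ be pure and central. Then $t\mapsto e_t(X)$ vanishes on every infinite irreducible factor of $W$ and is constant on every finite one.*

*Proof.* Write $[X]=\epsilon v^n(1+(v-1)\xi)$. The element $\xi$ is central in $\mathbf H$, and it specializes to $-2\sum_te_t\,t$ at $v=1$. Thus, $t\mapsto e_t$ is invariant under conjugation.

Consider an irreducible factor $W'$. Its geometric representation is faithful, and every proper subrepresentation lies in the radical of the bilinear form [H, §§5.4, 6.3]. So the orbit of any root spans. If some reflection of $W'$ has a finite conjugacy class, then $W'$ acts faithfully on a finite set of roots and is finite. Since $t\mapsto e_t$ has finite support, it vanishes on the infinite factors.

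It remains to treat a finite factor $W_i$ with two conjugacy classes of reflections $T'$ and $T''$. Its type is $B$, $F_4$, or even dihedral. The Coxeter graph is a path with one edge $\{s',s''\}$ labelled $2k\ge4$ and all other edges labelled $3$. Removing that edge leaves the two sets $S'=S\cap T'\ni s'$ and $S''=S\cap T''\ni s''$. Let $e'$ and $e''$ be the two linking numbers. By (2.2.2) and Lemma 2.4.2, $\mathrm{FT}_i$ is central. Multiplying $X$ by a power of it, we may assume that $e''=0$, and we must show that $e'=0$.

Let $c$ be the cell attached to $W_i$ by (L3). Let $U$ be the Grothendieck group of $\mathcal I_c$, specialized at $v=1$ and tensored with $\mathbb Q$. Comparing Propositions 2.3.1 and 3.2.1 to first order at $v=1$, we see that $\sum_te_t\,t$ acts on $U$ by a scalar. The same is then true of $\sum_te_t(1+t)$. Reflections in the other factors act on $U$ by $-1$. Hence,
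$$e'\sum_{t\in T'}(1+t)\text{ acts on }U\text{ by a scalar }\kappa.$$

Let $U'$ (resp. $U''$) be spanned by the $b_y$ such that the reduced expression of $y\in c$ ends in $s'$ (resp. $s''$). These are $W$-submodules, since left multiplication preserves right descents. For $u\in S$, we have $(1+u)b_y=2b_y$ if $uy<y$. Otherwise, $(1+u)b_y$ does not involve $b_y$. The trace of $1+u$ on $U'$ is thus twice the number of elements of $c$ that begin with $u$ and end in $s'$.

The reduced expression of such an element is a walk in the Coxeter graph that never turns back along an edge labelled $3$. It goes straight from $u$ to the edge $\{s',s''\}$, and finishes with an alternating word in $s',s''$ of length less than $2k$. This leaves $k$ possibilities if $u\in S'$ and $k-1$ if $u\in S''$. The counts for $U''$ are symmetric. Taking traces on $U'$ and $U''$ gives
$$\kappa\big(k|S'|+(k-1)|S''|\big)=2k\,e'|T'|,$$
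$$\kappa\big((k-1)|S'|+k|S''|\big)=2(k-1)\,e'|T'|.$$
Subtracting $k-1$ times the first equation from $k$ times the second, we get $(2k-1)\kappa|S''|=0$. So $\kappa=0$, and then $e'=0$. $\square$

### 4.2. Complexes normalizing Soergel bimodules

**Theorem 4.2.1.** *For an invertible object $X\in\mathcal H$, the following are equivalent.*

1. *$\Phi_X$ sends Soergel bimodules to Soergel bimodules, up to isomorphism.*
2. *For each $s\in S$, there are $t\in S$ and $k\ge1$ such that $\Phi_X(F_s^k)\cong F_t^k$.*
3. *$X\cong\mathrm{HT}_1^{k_1}\cdots\mathrm{HT}_f^{k_f}(n)[m]$ for some integers $k_i,n,m$.*

*The integers in (3) are unique.*

*Proof.* That (3) implies (2) is (2.2.2). That (2) implies (1) follows from Lemma 2.4.2, since the $B_s$ generate $\mathrm{SBim}$.

Assume (1), and let $w=w(X)$. Each $\Phi_X(B_s)$ is an indecomposable Soergel bimodule. By Lemma 2.4.1, we have $wSw^{-1}=S$ and $\Phi_X(B_s)\cong B_{wsw^{-1}}$.

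In the geometric representation, $w$ therefore sends each simple root to plus or minus a simple root. Adjacent simple roots have negative inner product, and distinct simple roots never have positive inner product. So the sign is constant on each connected component of the Coxeter graph. This means that the component of $w$ in each irreducible factor either has no descents or has every generator as a descent. In other words, $w$ is a product of some of the $w_i$.

Multiplying $X$ by the corresponding $\mathrm{HT}_i^{-1}$ preserves (1) and makes $X$ pure. It is then central, by Lemma 2.4.1. By Proposition 4.1.1 and Example 2.3.4, multiplying further by powers of the $\mathrm{FT}_i$ makes all linking numbers vanish. Theorem 3.3.1 now gives (3).

For uniqueness, note that the $\mathrm{HT}_i$ commute with each other. Suppose that the product in (3) is isomorphic to $R$. Its image in $W$ shows that the $k_i$ are even, and its linking numbers show that they are zero. Hence, also $n=m=0$. $\square$

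**Corollary 4.2.2.** *An invertible complex that commutes with the Rouquier complexes of a finite index subgroup of $\mathrm{Br}$ is a shifted Rouquier complex of a central braid. Moreover, $\mathrm{Pic}(\mathcal H)$ has no nontrivial finite normal subgroup.*

*Proof.* Such a complex $X$ satisfies (2) with $t=s$, so it has the form (3). By Lemmas 2.4.2 and 2.4.1, $w(X)$ commutes with every $s\in S$. The corresponding product of half twists therefore commutes with every generator of $\mathrm{Br}$.

An element of a finite normal subgroup has finitely many conjugates, so the first part applies to it. The complexes in (3) form a torsion-free group, which gives the second part. $\square$

### 4.3. The Drinfeld center

Let $\mathcal Z$ be the category of pairs $(X,\tau)$, where $X\in\mathcal H$ and $\tau$ is a *half-braiding*. By this we mean a natural isomorphism $\tau_B:XB\to BX$ for $B\in\mathrm{SBim}$, compatible with tensor products and with the grading shift. This is the graded Drinfeld centralizer of $\mathrm{SBim}$ in $\mathcal H$ in the sense of [EH2], to which we refer for the extension of half-braidings to complexes.

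**Theorem 4.3.1.** *The forgetful map identifies $\mathrm{Pic}(\mathcal Z)$ with the free abelian group on $R(1),R[1],\mathrm{FT}_1,\dots,\mathrm{FT}_f$.*

*Proof.* Let $(X,\tau)$ be invertible. Then $X$ satisfies condition (1) of Theorem 4.2.1. Naturality of $\tau$ with respect to the morphisms $R\to R(2)$ says that the left and right actions of $\mathfrak h^*$ on $X$ agree up to homotopy. By Proposition 2.3.1, $X$ is pure, and so all the exponents $k_i$ are even.

Conversely, let $X$ be a product of shifts and powers of full twists. A half-braiding on $X$ amounts to a monoidal isomorphism $\Phi_X|_{\mathrm{SBim}}\cong\mathrm{id}$ compatible with the grading shift. We show that there is exactly one.

For existence, we follow Rouquier [R] in passing to the derived category $D$ of graded bimodules. The functor $\mathcal H\to D$ is monoidal, because Soergel bimodules are free on each side. It is fully faithful on $\mathrm{SBim}$, which $\Phi_X$ preserves. By §2.2, the image of $X$ in $D$ is a shift of $R$. This gives the required isomorphism in $D$, and hence in $\mathcal H$.

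Two half-braidings differ by a monoidal automorphism $\eta$ of the identity functor of $\mathrm{SBim}$, compatible with the shift. Each $\eta_{B_s}$ is a scalar, and naturality with respect to $B_s\to R(1)$ shows that this scalar is $1$. So $\eta$ is the identity. Finally, freeness follows from the uniqueness in Theorem 4.2.1. $\square$

### 4.4. The normalizer in type A

**Corollary 4.4.1.** *When $W$ is a symmetric group, the subgroup $\Gamma\subset\mathrm{Pic}(\mathcal H)$ of shifted Rouquier complexes is its own normalizer.*

*Proof.* Let $\beta$ be a braid with exponent sum $e$. The image of $F_\beta$ in $K^b(\mathcal C_{\{1\}})$ is $R(e)[-e]$, while its image in $D$ lies in cohomological degree $0$. So if $F_\beta$ is a shift of $R$, it is $R$ itself. Together with faithfulness in type $A$ [KS, R], this gives $\Gamma\cong\mathrm{Br}\times\mathbb Z^2$.

Let $X$ normalize $\Gamma$. It induces an automorphism of $\mathrm{Br}$. By Dyer–Grossman [DG], after composing with an inner automorphism, this either fixes all generators or inverts all of them. Multiplying $X$ by a Rouquier complex, we may thus assume that $\Phi_X(F_s)\cong F_s^{\pm1}(n)[m]$, where $n$ and $m$ may depend on $s$.

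Passing to $K^b(\mathcal C_{\{1\}})$, we find that $(n,m)=(0,0)$ for the upper sign and $(n,m)=(2,-2)$ for the lower sign. In the second case, applying $\chi$ would give $v^{-1}=v^3$. Hence, $X$ commutes with all $F_s$, and Theorem 4.2.1 shows that $X\in\Gamma$. $\square$

## 5. Sheaves on flag varieties

We now turn to the ungraded Hecke category $\mathcal D=D^b_c(\mathbf B\backslash\mathbf G/\mathbf B,\overline{\mathbb Q}_\ell)$, where $\ell\nmid q$. Its graded lift is recalled in §5.1. In §5.2, we show that objects without self-extensions in degree one can be lifted, and in §5.3, we deduce the classification.

Fix a maximal torus $\mathbf T\subset\mathbf B$, and take $\Bbbk=\overline{\mathbb Q}_\ell$ and $\mathfrak h=X_*(\mathbf T)\otimes\Bbbk$. The sheaves $\mathrm{IC}_w$ and $\Delta_w$ are normalized to be perverse on $\mathbf G/\mathbf B$.

### 5.1. The graded lift

Put $\langle k\rangle=(k)[-k]$. Ho and Li identify the dg category $\mathrm{Ch}^b(\mathrm{SBim})$ with their category of graded sheaves on $\mathbf B\backslash\mathbf G/\mathbf B$. Forgetting the grading then has the following properties.

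**Theorem 5.1.1** ([HL, §§2.5, 2.7, 4.4]). *There is a conservative monoidal dg functor $\mathrm{For}:\mathrm{Ch}^b(\mathrm{SBim})\to\mathcal D$ sending $B_w(n)$ to $\mathrm{IC}_w[n]$. It induces quasi-isomorphisms*
$$\bigoplus_{k\in\mathbb Z}\mathrm{RHom}(Y,Y'\langle k\rangle)\xrightarrow{\ \sim\ }\mathrm{RHom}(\mathrm{For}\,Y,\mathrm{For}\,Y'),$$
*compatible with composition.*

**5.1.2.** Let $L=\bigoplus_wB_w$, and consider the dg algebra $\mathcal A=\bigoplus_k\mathcal A_k$, where $\mathcal A_k=\mathrm{RHom}(L,L\langle k\rangle)$. We call $k$ the weight. The cohomology of $\mathcal A_k$ lies in degree $k$. Thus, the subalgebra $\bigoplus_k\tau_{\le k}\mathcal A_k$ maps quasi-isomorphically to both $\mathcal A$ and its cohomology $A$, preserving weights.

The objects $B_w(n)$ generate $\mathcal H$, and the objects $\mathrm{IC}_w$ generate $\mathcal D$, under shifts and cones. So $\mathcal H$ embeds into the derived category of weight-graded dg $A$-modules, and $\mathcal D$ into that of dg $A$-modules. In both cases, the image is generated by the shifts of the summands of $A$. Under these embeddings, $\mathrm{For}$ forgets the weights.

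### 5.2. Lifting

The next lemma is a form of the familiar principle that rigid objects are equivariant under a torus, see, for example, [P].

**Lemma 5.2.1.**

1. *If $K\in\mathcal D$ satisfies $\mathrm{Hom}(K,K[1])=0$, then $K\cong\mathrm{For}\,X$ for some $X\in\mathcal H$.*
2. *If $\mathrm{For}\,Y\cong\mathrm{For}\,Y'$ and this object has endomorphism ring $\Bbbk$, then $Y\cong Y'\langle k\rangle$ for some $k$.*

*Proof.* For (1), represent $K$ by an iterated cone $(P,\partial)$. Here, $P$ is a finitely generated graded projective right $A$-module, and $\partial$ is an $A$-linear differential. The complex $\mathrm{End}^\bullet_A(P)$, with differential $[\partial,-]$, computes $\mathrm{RHom}(K,K)$. The element $\partial$ is a $1$-cocycle in it. By assumption, $\partial=h\partial-\partial h$ for some endomorphism $h$ of degree $0$.

The algebra of such endomorphisms is finite dimensional. So $P$ is a finite direct sum of generalized eigenspaces $P_\lambda$ of $h$, and $\partial P_\lambda\subset P_{\lambda+1}$. As $\Bbbk$ has characteristic $0$, there is a function $\nu:\Bbbk\to\mathbb Z$ with $\nu(\lambda+1)=\nu(\lambda)+1$. Give the elements of $P_\lambda$ of degree $d$ the weight $d-\nu(\lambda)$. This makes $(P,\partial)$ a weight-graded dg module. It is an iterated extension of shifts of summands of $A$, so it comes from $\mathcal H$.

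For (2), the space $\mathrm{Hom}(\mathrm{For}\,Y,\mathrm{For}\,Y')$ is one-dimensional. By Theorem 5.1.1, the given isomorphism comes from a morphism $Y\to Y'\langle k\rangle$ for a single $k$. This morphism is invertible, by conservativity. $\square$

### 5.3. Invertible sheaves

**Theorem 5.3.1.** *Let $K\in\mathcal D$ be invertible, and suppose that $K*\mathrm{IC}_s*K^{-1}$ is a semisimple complex for every $s\in S$. Then*
$$K\cong\Delta_{w_1}^{*k_1}*\cdots*\Delta_{w_f}^{*k_f}[m]$$
*for some integers $k_i$ and $m$. If the left and right actions of $H^*(B\mathbf T)$ on $K$ agree, for example if $K$ underlies an object of the Drinfeld center of $\mathcal D$, then all $k_i$ are even.*

*Proof.* By invertibility, $\mathrm{Ext}^*(K,K)\cong\mathrm{Ext}^*(\mathrm{IC}_1,\mathrm{IC}_1)=H^*(B\mathbf T)$, which vanishes in odd degrees. The same holds for $K^{-1}$. By Lemma 5.2.1(1), they admit lifts $X$ and $X'$. By Lemma 5.2.1(2), both $XX'$ and $X'X$ are shifts of $R$. Thus, $X$ is invertible.

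The semisimple complex $K*\mathrm{IC}_s*K^{-1}$ has endomorphism ring $\Bbbk$, so it is a shift of some $\mathrm{IC}_y$. Using Lemma 5.2.1(2) again, we see that $\Phi_X(B_s)$ has the form $B_y(n)[m]$. By Lemma 2.4.1, it is a Soergel bimodule. So $X$ satisfies condition (1) of Theorem 4.2.1, and hence has the form (3).

Now, $\mathrm{For}\,F_s$ is the fiber of the nonzero map $\mathrm{IC}_s\to\mathrm{IC}_1[1]$, which is $\Delta_s$. Therefore, $\mathrm{For}\,\mathrm{HT}_i\cong\Delta_{w_i}$, and the first assertion follows.

If the two actions of $H^*(B\mathbf T)$ on $K$ agree, then so do the two actions of $R$ on $X$, since $\mathrm{For}$ is faithful. By Proposition 2.3.1, $X$ is pure, and the $k_i$ are even. $\square$

## Appendix A. Generalities on minimal complexes

The material here is standard. We state it in a form that applies to $\mathrm{SBim}$, to its quotients $\mathcal C_c$, and to their opposites.

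### A.1. Levels and radical morphisms

Let $\mathcal C$ be a $\Bbbk$-linear additive category in which every object is a finite sum of indecomposable objects with endomorphism ring $\Bbbk$. Assume that each indecomposable object has an integer *level*, and that every nonzero non-invertible morphism between indecomposable objects strictly increases the level.

A morphism is *radical* if none of its components between indecomposable summands is an isomorphism. Radical morphisms form a two-sided ideal. A bounded complex is *minimal* if its differentials are radical. By Gaussian elimination, every bounded complex is homotopy equivalent to a minimal one, which is unique up to isomorphism of complexes, see [EW, §6.1].

For an indecomposable object $P$, the *multiplicity functor* sends $B\in\mathcal C$ to the quotient of $\mathrm{Hom}(P,B)$ by the radical morphisms. It extends to an exact functor from $K^b(\mathcal C)$ to the derived category of vector spaces. It sends a minimal complex to a complex with zero differential. In particular, it kills a minimal complex if and only if $P$ occurs in none of the terms.

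### A.2. Morphisms between the ends

The following observation is used in the study of tilting complexes over local rings, see [RZ].

**Lemma A.2.1.** *Let $Y$ be a minimal complex vanishing in degrees less than $p$, and let $Z$ be a bounded complex vanishing in degrees greater than $q$. Suppose that an indecomposable object $P$ is a summand of both $Y^p$ and $Z^q$, and that the composition $Z^{q-1}\to Z^q\to P$ is radical. Then $\mathrm{Hom}(Y,Z[q-p])\ne0$.*

*Proof.* By the vanishing assumptions, the composition $Y^p\to P\to Z^q$ defines a chain map. Suppose that it equals $hd_Y+d_Zh'$. Composing with the inclusion $P\to Y^p$ and the projection $Z^q\to P$ expresses $\mathrm{id}_P$ as a sum of two radical morphisms, which is impossible. $\square$
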